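\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{convention}{Convention}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\defw}[1]{\textbf{\textit{#1}}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cobIV}{\mathcal{C}ob^4}

\title[Functoriality of generalized Khovanov homology]{A Short Proof of the Functoriality of Odd and Generalized Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the theorem of Migdail and Wehrli that Putyra's generalized Khovanov bracket is functorial under smooth link cobordisms in $\RR^3\times I$, up to homotopy and overall units. We close up the tangles of a movie move to an unlink, where the induced map is determined up to a scalar by its degree. The argument treats moves with and without critical points alike, and it requires no computation with sign assignments.
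\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Khovanov \cite{Kh00} lifted the Jones polynomial to a homology theory and conjectured that link cobordisms act on it up to sign. Jacobsson \cite{Ja04} confirmed this by checking the movie moves of Carter and Saito \cite{CS93} one at a time. Khovanov \cite{Kh06} and Bar-Natan \cite{BN05} then found shorter proofs based on tangle invariants. The tangles in a movie move admit so few maps of the right degree that most moves hold automatically.

Ozsv\'ath, Rasmussen, and Szab\'o \cite{ORS13} later introduced odd Khovanov homology. Putyra \cite{Pu14} unified the even and odd theories in a generalized Khovanov bracket, which we consider over the ring
\[
\Bbbk:=\mathbb{Z}[\pi]/(\pi^2-1),\qquad \Bbbk^\times=\{\pm1,\pm\pi\}.
\]
He conjectured that this bracket is functorial, and Migdail and Wehrli proved the conjecture. Our purpose is to give a shorter proof of their result.

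\begin{theorem}[\cite{MW24}]\label{thm:main}
The generalized Khovanov bracket extends to a functor on oriented links in $\RR^3$ and smooth oriented link cobordisms in $\RR^3\times I$, where chain maps are taken up to homotopy and multiplication by an element of $\Bbbk^\times$.
\end{theorem}

Applying Putyra's TQFT and setting $\pi=-1$ gives:

\begin{corollary}
Smooth link cobordisms in $\RR^3\times I$ act functorially on odd Khovanov homology, up to sign.
\end{corollary}

The even proofs do not carry over directly, because the signs in the generalized bracket depend on the whole link diagram. In \cite{MW24}, a rigidity lemma settles the moves that involve only Reidemeister moves. Moves 12--15 are then treated separately, with explicit sign assignments and cobordism computations for moves 13 and 14, and the reordering of distant moves is split into five cases. Another proof for odd Khovanov homology is due to Spyropoulos \cite{Sp25}, in work on the Hochschild (co)homology of the odd arc algebras studied in \cite{NP20}.

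Our proof rests on one statement, Theorem~\ref{thm:simple}. It says that the map induced by a sufficiently simple movie in a disk depends only on its first and last frames. This covers fourteen of the fifteen movie moves, with all their variants and in both directions. The remaining move is the cancellation of a birth against a saddle.

That cancellation also drives the proof. A saddle performed \emph{outside} the disk can close an arc of the first frame into a circle, which we then regard as newly born. Since the saddle cancels the birth, no information is lost. Repeating this step turns the movie into a movie from the empty link to an unlink. Its map is a scalar times a union of disks, and a nonvanishing argument over the residue fields of $\Bbbk$ shows that the scalar is a unit.

Several ideas are borrowed. Counting maps by their degree goes back to \cite{Kh06,BN05}. Closing up a tangle is modeled on the duality used in the even theory in \cite[Proposition~3.1]{CMW09} and \cite{LLS22}, and the latter paper also detects generators by means of an invertible cobordism containing a saddle. From \cite{MW24} we take the comparison of scalars along the edges of a cube, the insertion of a Reidemeister II move outside the disk, and the joining of two disks by a band. We reprove what we need of these. What is new is that the closing up can be carried out by link cobordisms alone, without a tangle invariant, and that it removes the sign computations. The results we quote are the theorem of Carter and Saito and Putyra's construction of the bracket, including its Reidemeister maps.

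\subsection{Organization}
\textbf{Section~\ref{s:prelim}} describes the source and target categories. \textbf{Section~\ref{s:theory}} reviews the bracket and its elementary chain maps, and records the sense in which these maps are local. \textbf{Section~\ref{s:proof}} proves Theorem~\ref{thm:main}. An appendix shows that a convention about closed surfaces, made in Section~\ref{s:prelim}, can be dispensed with.

\section{Preliminaries}\label{s:prelim}

\begin{convention}
We write $f\doteq g$ if $f=ug$ for some $u\in\Bbbk^\times$. For chain maps, we write $f\sim g$ if $f$ is homotopic to $ug$ for some $u\in\Bbbk^\times$.
\end{convention}

\subsection{The Source Category}

Let $\cobIV$ be the category of oriented links in $\RR^3$ with generic projection, and smooth oriented cobordisms in $\RR^3\times I$ up to isotopy rel boundary. Each morphism is presented by a \defw{movie}: a sequence of link diagrams, called frames, related by planar isotopies, Reidemeister moves, births, deaths, and saddles. We set
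\[
\chi(M):=\#\text{births}+\#\text{deaths}-\#\text{saddles}.
\]

\begin{theorem}[\cite{CS93}]\label{thm:CS}
Two movies present the same morphism of $\cobIV$ if and only if they are related by moving planar isotopies past other moves, by exchanging two moves performed in disjoint disks, and by the movie moves MM1--MM15.
\end{theorem}

We number the moves as in \cite{BN05,MW24}. Each takes place in a disk, may be read in either direction of time, and has variants with other crossing information. We need only the following descriptions of their two sides.
\begin{description}[font=\normalfont]
\item[MM1--MM10] Both sides start from a tangle isotopic to a braid and use only Reidemeister moves.
\item[MM11] One side is a birth followed by a saddle that merges the new circle into an arc. The other side is a planar isotopy.
\item[MM12] Each side starts from the empty tangle and consists of a birth and a Reidemeister I move.
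\item[MM13] Each side starts from two parallel arcs, makes a kink in one of them, and joins the kink to the other arc by a saddle.
\item[MM14] Each side starts from one arc and consists of a birth and a Reidemeister II move.
\item[MM15] Each side starts from three parallel arcs, pushes one outer arc across the middle arc by a Reidemeister II move, and joins it to the other outer arc by a saddle.
\end{description}

\subsection{The Target Category}

Let $\cC$ be Putyra's category \cite{Pu14}, in the embedded form denoted $\mathcal{C}hron\mathcal{C}ob^3_{gen}$ in \cite{MW24}. Its objects are closed $1$-manifolds in $\RR^2$. Its morphisms are $\Bbbk$-linear combinations of chronological cobordisms in $\RR^2\times I$, modulo the relations for changes of chronology and the sphere, torus, and four tube relations. We use the following properties.

\begin{enumerate}[label=(P\arabic*)]
\item Cobordisms that are isotopic rel boundary agree up to a unit. A birth commutes with a distant saddle. A death commutes with a distant merge, and commutes with a distant split up to the factor $\pi$.
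\item A cobordism with a sphere component is zero, and a torus component can be traded for a scalar. As in \cite{BN05,Pu14}, this applies to any such component. (The appendix treats a narrower reading.)
\item The relations preserve Euler characteristic and are local. In particular, a relation among cobordisms over a disk remains true after adding vertical cylinders outside the disk.
\item There is a $\Bbbk$-linear TQFT $\cF$ on $\cC$ that assigns a tensor factor $\Bbbk v_+\oplus\Bbbk v_-$ to each circle. Up to units, a birth inserts $v_+$, a death extracts the coefficient of $v_-$, a merge sends $v_+\otimes v_+$ to $v_+$, and a split sends $v_+$ to $v_-\otimes v_++\pi v_+\otimes v_-$.
\end{enumerate}

Suppose that a cobordism consists of at most one saddle, together with births and deaths of distinct circles that the saddle does not touch. By (P4), its image under $\cF$ is a matrix with a unit entry. Hence
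\begin{equation}\label{eq:free}
\text{such a cobordism has zero annihilator in }\Bbbk.
\end{equation}

Let $O^k$ denote $k$ unnested circles, and let $\Delta\colon\emptyset\to O^k$ consist of $k$ births.

\begin{lemma}\label{lem:top}
Every cobordism $\emptyset\to O^k$ of Euler characteristic $k$ is a scalar multiple of $\Delta$. Likewise, every cobordism $O^k\to\emptyset$ of Euler characteristic $k$ is a scalar multiple of $k$ deaths.
\end{lemma}

\begin{proof}
By (P2), we may assume that there are no sphere components. Closed components then have $\chi\le0$. There are at most $k$ other components, each with $\chi\le1$. So the cobordism consists of $k$ disks and some tori, and we trade the tori for scalars. A system of disjoint disks in a $3$-ball is determined up to isotopy by its boundary, so (P1) finishes the proof.
\end{proof}

The target of the functor in Theorem~\ref{thm:main} is the category of bounded complexes over the additive closure of $\cC$, with chain maps taken modulo $\sim$.

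\section{Generalized Khovanov Theory}\label{s:theory}

\subsection{The Generalized Khovanov Bracket}

A diagram $D$ has a cube of resolutions $D_\alpha$, whose edges are saddles. \defw{Sign data} for $D$ consist of an arrow at each crossing and a unit on each edge. The product of the four units around a square is prescribed by the configuration of its two saddles, in such a way that the square anticommutes. There are two conventions for this, called type X and type Y, and we fix either one. Sign data always exist \cite{ORS13,Pu14}, and the total complex of the cube is the bracket $\br{D}$.

Sign data restrict to sign data on each face of the cube, and they are unaffected by adding crossingless circles to $D$. An orientation of $D$ is used only for overall grading shifts. We suppress these shifts and allow $D$ to be unoriented.

Suppose that $D'$ arises from $D$ by a planar isotopy and by births and deaths of distinct crossingless circles. Let $W_\alpha\colon D_\alpha\to D'_\alpha$ be the resulting cobordisms. A map $\br{D}\to\br{D'}$ is \defw{diagonal} if its only entries are $r_\alpha W_\alpha$, with coefficients $r_\alpha\in\Bbbk$. The next lemma is a variant of \cite[Lemma~4]{MW24}.

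\begin{lemma}\label{lem:diag}
Let $f$ be a diagonal chain map whose coefficients are units. Then every diagonal chain map $g$ with the same underlying cobordisms is a scalar multiple of $f$.
\end{lemma}

\begin{proof}
Write $g_\alpha=c_\alpha f_\alpha$. For an edge $\alpha\to\beta$ with edge maps $\partial$ and $\partial'$, we have
\[
c_\beta f_\beta\partial=c_\alpha\partial'f_\alpha=c_\alpha f_\beta\partial .
\]
By \eqref{eq:free}, $c_\alpha=c_\beta$. Since the cube is connected, all $c_\alpha$ are equal.
\end{proof}

Any two choices of sign data for $D$ give complexes related by a diagonal isomorphism \cite[Section~5]{Pu14}. By Lemma~\ref{lem:diag}, this isomorphism is unique up to a unit. We use it without comment to identify the two complexes.

\subsection{The Elementary Chain Maps}\label{ss:maps}

We use Putyra's maps \cite{Pu14}, which are also the ones in \cite[Sections~3.7 and~3.9]{MW24}. Only their shape will matter.

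\emph{Planar isotopies, births, and deaths} induce diagonal chain maps with unit coefficients. For isotopies and births, one can take all coefficients to be $1$. For a death, one takes $\pi^m$ at the vertex $\alpha$, where $m$ counts the splits on an increasing edge path from the initial vertex to $\alpha$.

\emph{Saddles.} Let $D^\times$ be the diagram with one extra crossing whose $0$- and $1$-resolutions are the frames before and after the saddle. The saddle map is the part of the differential of $\br{D^\times}$ that runs between these two faces, multiplied by $(-1)^{|\alpha|}$ at the vertex $\alpha$.

\emph{Reidemeister I.} One face of the kinked diagram is the unkinked diagram $D$ together with a small circle. If this is the $0$-face, the kink is removed by projecting to that face and applying the death map. If it is the $1$-face, the kink is created by the birth map followed by the inclusion. The map in the other direction uses a fixed linear combination of two cobordisms. It is scaled by a unit at each vertex so that the composite on $\br{D}$ is the identity.

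\emph{Reidemeister II.} Let $D'$ have two more crossings than $D$. Resolving them in opposite ways gives two faces. The first is a copy of $D$, and the second contains a small circle $O$. The maps
\[
F=F_1+F_2\colon\br{D}\to\br{D'},\qquad G=G_1+G_2\colon\br{D'}\to\br{D}
\]
have one summand for each face. The summands $F_1$ and $G_1$ are inverse identifications of the first face with $\br{D}$. Up to units, the entries of $F_2$ are a saddle followed by the birth of $O$, and those of $G_2$ are the death of $O$ followed by a saddle. There is a homotopy $h$ with $\id-FG=\partial h+h\partial$, whose entries are unit multiples of the birth and the death of $O$.

\emph{Reidemeister III.} Each side is the cone of the saddle map $s$ at the crossing that the moving strand passes. One end of $s$ simplifies by a Reidemeister II move. This gives homotopy equivalences to and from a smaller cone, which are matrices built from $\id,s,F,G,h$ as in \cite[Lemma~4.5]{BN05}. The differentials of the two smaller cones consist of the same saddles, up to units. These cones are identified by an isomorphism that rescales each vertex by a unit.

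Putyra's invariance theorem says that the two maps of each Reidemeister move are inverse homotopy equivalences, and that they have degree zero for oriented diagrams. Composing elementary maps gives a chain map $\Phi_M$ for every movie $M$. If $M$ is oriented, then $\Phi_M$ has homological degree $0$ and quantum degree $\chi(M)$. In particular, if its first and last frames are crossingless, then $\Phi_M$ is a linear combination of cobordisms of Euler characteristic $\chi(M)$.

Given the underlying cobordisms, the units in these maps are forced, up to one overall unit. For the diagonal maps, including $F_1$ and $G_1$, this is Lemma~\ref{lem:diag}, and the Reidemeister I maps are then determined. A saddle map is determined because the sign data of $D^\times$ are unique up to diagonal isomorphism. Each coefficient of $F_2$, $G_2$, or $h$ is determined by one entry of
\[
\partial F=F\partial,\qquad G\partial=\partial G,\qquad\text{or}\qquad \id-FG=\partial h+h\partial,
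\]
since that entry equates two multiples of a single saddle or of an identity, and \eqref{eq:free} applies. Finally, the vertices of a smaller cone are connected by saddles, so the proof of Lemma~\ref{lem:diag} applies to the identification of the two cones. Up to a unit, $\Phi_M$ is therefore independent of sign data and natural under planar isotopy.

\subsection{Locality}

Let $M$ be a movie in a disk $B\subset\RR^2$, from a tangle diagram $t$ to a tangle diagram $t'$. An \defw{exterior} is an unoriented tangle diagram $T$ outside $B$ with the same endpoints as $t$. Leaving $T$ fixed during $M$ gives a chain map
\[
\Phi_M^T\colon\br{t\cup T}\longrightarrow\br{t'\cup T}.
\]

\begin{lemma}\label{lem:local}
These maps have the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\Phi_M^T$ preserves the resolution of each crossing of $T$. Its entries are linear combinations of cobordisms that are vertical outside $B$.
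\item If $T_0$ is obtained by resolving some crossings of $T$, then the block of $\Phi_M^T$ on the corresponding faces is $\Phi_M^{T_0}$, up to a unit.
\item If $t$ has no endpoints and $T$ has no crossings, then $\Phi_M^T\doteq\Phi_M^\emptyset\sqcup\id_T$, where $\Phi_M^\emptyset$ is computed inside $B\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three properties pass to composites, so we may assume that $M$ is a single move. Property (L1) is visible in the descriptions above. Passing to a face, or adding crossingless circles, takes sign data to sign data. It also preserves the underlying cobordisms in $B$ and the equations that force the units. This gives (L2) and (L3).
\end{proof}

\section{Proof of Functoriality}\label{s:proof}

\subsection{Moves in the Exterior}

In the first two lemmas, $M$ is any movie in $B$.

\begin{lemma}\label{lem:saddle}
Let $T_1$ be obtained from an exterior $T_0$ by a saddle outside $B$. Let $s$ and $s'$ be the maps of this saddle on the first and last frames of $M$. Then
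\[
\Phi_M^{T_1}\circ s\doteq s'\circ\Phi_M^{T_0}.
\]
\end{lemma}

\begin{proof}
Let $T^\times$ be the exterior with an extra crossing whose resolutions are $T_0$ and $T_1$. By (L1) and (L2), the chain map $\Phi_M^{T^\times}$ consists of two blocks, which are unit multiples of $\Phi_M^{T_0}$ and $\Phi_M^{T_1}$. It commutes with the part of the differential at the extra crossing. That part is the saddle map, apart from the signs $(-1)^{|\alpha|}$. Since $\Phi_M^{T_0}$ shifts $|\alpha|$ by a constant, these signs contribute only an overall sign.
\end{proof}

The next argument is the one used for \cite[Claim~1]{MW24}.

\begin{lemma}\label{lem:RII}
Let $T'$ be obtained from $T$ by a Reidemeister II move outside $B$ that creates two crossings. Then $\Phi_M^T\doteq G\circ\Phi_M^{T'}\circ F$.
\end{lemma}

\begin{proof}
By (L1), the right-hand side is $G_1\Phi_M^{T'}F_1+G_2\Phi_M^{T'}F_2$. By (L2), the first term is a unit multiple of $\Phi_M^T$. In the second term, the circle $O$ is born, is carried along vertically, and dies. It sweeps out a sphere, so this term is zero.
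\end{proof}

\begin{lemma}\label{lem:cancel}
A birth, followed by a saddle that merges the new circle into another strand, induces a unit multiple of the map of the corresponding planar isotopy. The same holds for the reversed movie.
\end{lemma}

\begin{proof}
By (P1), the composite is a diagonal chain map whose entries are unit multiples of the trace of the isotopy. Apply Lemma~\ref{lem:diag}.
\end{proof}

\subsection{Closing Up a Movie}

A tangle is \defw{trivial} if it has no closed components and can be made crossingless by an isotopy that lets the endpoints move on the boundary sphere. Braids are trivial, and so are tangles whose arcs lie at distinct heights. The motion of the endpoints is a product of half twists of neighboring points. Hence a trivial tangle becomes isotopic rel endpoints to a crossingless one after we attach suitable crossings between neighboring endpoints.

A \defw{cap} of $t$ is a crossingless arc that cuts off a half-disk of $B$ containing no other part of $t$. We write $\bar t\cup t'$ for the link obtained by gluing $t'$ to the mirror image of $t$. If $t$ is trivial with $n$ arcs, then $\bar t\cup t$ is an $n$-component unlink.

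\begin{proposition}\label{prop:close}
Let $t$ and $t'$ be oriented tangle diagrams in $B$ with the same oriented boundary. Suppose that $t$ is trivial with $n$ arcs and that $\bar t\cup t'$ is a $k$-component unlink. Then there are chain maps $X^T$, one for each exterior $T$, with the following property. For every oriented movie $M$ from $t$ to $t'$ with $\chi(M)=k-n$, there is a scalar $r(M)\in\Bbbk$ such that
\[
\Phi_M^T\sim r(M)\,X^T\qquad\text{for all }T.
\]
\end{proposition}

\begin{proof}
After a planar isotopy outside $B$, we may assume that all exteriors consist of radial arcs in a fixed collar of $B$. We describe three reductions. Each replaces $M$ by an oriented movie $M_1$, in a disk that may extend into the collar, and gives a formula
\begin{equation}\label{eq:reduce}
\Phi_M^T\sim Q\circ\Phi_{M_1}^{T_1}\circ P.
\end{equation}
Here $M_1$ does not depend on $T$, while $T_1$, $P$, and $Q$ do not depend on $M$. Each reduction keeps the first frame trivial and preserves both the link $\bar t\cup t'$ and the number $n+\chi(M)$. It will therefore suffice to prove the proposition for the new pair of frames.

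\smallskip
\emph{(a) Isotoping $t$ or $t'$.} Add a fixed sequence of Reidemeister moves and planar isotopies at the beginning or the end of $M$. These induce homotopy equivalences, which gives \eqref{eq:reduce}.

\smallskip
\emph{(b) Attaching a crossing.} Perform a Reidemeister II move on two neighboring arcs of $T$ in the collar, and enlarge $B$ to contain the inner of the two new crossings. Let $M_1$ be $M$ viewed in the larger disk. Lemma~\ref{lem:RII} gives \eqref{eq:reduce}. The new crossing, which may be of either kind, cancels against its mirror image in $\bar t\cup t'$.

\smallskip
\emph{(c) Removing a cap.} Let $a$ be a cap of $t$. Perform a saddle in the collar between the two arcs of $T$ that end on $a$. The result is $\bar a\cup T_1$, where $\bar a$ is a short arc and $a\cup\bar a$ bounds an empty disk. Enlarge $B$ to contain $\bar a$. Let $M_1$ be the birth of the circle $a\cup\bar a$, followed by $M$. This is a movie from $t\setminus a$ to $t'\cup\bar a$. It has one arc fewer in its first frame, and $\chi(M_1)=\chi(M)+1$.

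Let $b$ be the map of this birth. Let $s$ and $s'$ be the maps of the saddle from $\bar a\cup T_1$ back to $T$, on the first and last frames of $M$. By Lemma~\ref{lem:saddle},
\[
s'\circ\Phi_{M_1}^{T_1}=s'\circ\Phi_M^{\bar a\cup T_1}\circ b\doteq\Phi_M^T\circ(s\circ b).
\]
By Lemma~\ref{lem:cancel}, $s\circ b$ is an isomorphism. So \eqref{eq:reduce} holds with $Q=s'$ and $P=(s\circ b)^{-1}$.

\smallskip
Using (b) and (a), we make $t$ crossingless. As long as $t$ is nonempty it then has a cap, so repeated use of (c) makes it empty. Now $t'$ is a diagram of the $k$-component unlink, and (a) turns it into $O^k$.

We are left with a movie $M$ from $\emptyset$ to $O^k$ with $\chi(M)=k$. By Lemma~\ref{lem:top}, $\Phi_M^\emptyset=r(M)\Delta$ for some $r(M)\in\Bbbk$. By (L1)--(L3), $\Phi_M^T$ is then a diagonal chain map whose coefficients are unit multiples of $r(M)$. Let $X^T$ be the map induced by $k$ births. Lemma~\ref{lem:diag} gives $\Phi_M^T\doteq r(M)X^T$.
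\end{proof}

\begin{remark}
The scalar $r(M)$ need not be a unit. If $M$ presents a punctured $2$-knot, then setting $\pi=-1$ gives, up to sign, the $2$-knot invariant introduced in \cite{MW24} and computed in \cite{SVZ26}. This is why we restrict the critical points in the next subsection.
\end{remark}

\subsection{Simple Movies}

\begin{definition}
An oriented movie in $B$ is \defw{simple} if its first frame is trivial and it has at most one move other than planar isotopies and Reidemeister moves. That move must be either a birth or a saddle joining a cap to a different arc.
\end{definition}

\begin{theorem}\label{thm:simple}
Let $M$ and $N$ be movies in $B$ from $t$ to $t'$. If both are simple, or both are time reversals of simple movies, then $\Phi_M^T\sim\Phi_N^T$ for every exterior $T$.
\end{theorem}

\begin{proof}
Let $M$ be simple, and let $t$ have $n$ arcs. Glue $\bar t$ to each frame of $M$. Until the birth or saddle occurs, the resulting link is an $n$-component unlink. A birth adds a split unknot. At a saddle, we may replace $\bar t$ by the mirror image of the current frame. The cap and its mirror image then form a crossingless circle, which the saddle absorbs. In all cases, $\bar t\cup t'$ is an unlink with $n+\chi(M)$ components.

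The same holds for $N$, so Proposition~\ref{prop:close} gives
\[
\Phi_M^T\sim r(M)X^T,\qquad \Phi_N^T\sim r(N)X^T.
\]
It remains to show that $r(M)$ is a unit; the argument for $r(N)$ is identical.

Suppose that $r(M)$ lies in a maximal ideal $\mathfrak m\subset\Bbbk$. Let $H(D)$ be the homology of $\cF\br{D}\otimes_\Bbbk\Bbbk/\mathfrak m$. It is nonzero for every $D$, because its graded Euler characteristic is the Jones polynomial, up to normalization. Since $r(M)$ does not depend on $T$, the map $\Phi_M^T$ induces zero on $H$ for \emph{every} $T$.

On the other hand, isotopies and Reidemeister moves induce isomorphisms on $H$. A birth induces an injection, since by (P4) it becomes the inclusion of a direct summand. If $M$ has a saddle, choose $T$ so that it closes the cap into a circle bounding an empty disk. The saddle then induces a surjection, by Lemma~\ref{lem:cancel}. In each case we have a $T$ for which $\Phi_M^T$ is nonzero on $H$. This is a contradiction.

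For time reversals, exchange the roles of $t$ and $t'$ and reverse all compositions, both here and in Proposition~\ref{prop:close}. Births become deaths, merges become splits, and injections and surjections trade places. Lemmas~\ref{lem:top}--\ref{lem:cancel} hold in both directions of time, so the proof is otherwise unchanged.
\end{proof}

\subsection{The Movie Moves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assignment $M\mapsto\Phi_M$ respects composition and identities. We must check that, modulo $\sim$, it is unchanged by the moves of Theorem~\ref{thm:CS}. Moves involving planar isotopies are covered by the naturality noted in Subsection~\ref{ss:maps}.

\emph{The fifteen movie moves.} MM11 is Lemma~\ref{lem:cancel}. In each of the other fourteen, both sides are simple when read in the direction described in Section~\ref{s:prelim}. Indeed, the first frames are trivial, MM1--MM10 have no critical points, and each side of MM12 and MM14 has a single birth. On each side of MM13 and MM15, the single saddle ends on an arc that the Reidemeister move has not touched, and this arc is a cap. None of this depends on crossing information. Thus Theorem~\ref{thm:simple} applies to all variants, in both directions.

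\emph{Exchanging two moves in disjoint disks.} If one of the moves is a saddle, apply Lemma~\ref{lem:saddle}. If each is a birth or a death, then by (P1) both orders give diagonal chain maps with the same cobordisms and unit coefficients. These agree up to a unit by Lemma~\ref{lem:diag}.

Otherwise, one move is a Reidemeister move and the other is not a saddle. As in \cite[Lemma~15]{MW24}, join the two disks by a thin band that runs transversely to the diagram and misses its crossings. The union is a disk $B$, and the band contributes only crossingless arcs. If neither move is a death, the initial tangle in $B$ is trivial: after undoing any kinks, its arcs can be placed at distinct heights. The two orders are therefore simple movies in $B$ with the same ends. If one move is a death, they are time reversals of such movies. Theorem~\ref{thm:simple} completes the proof.
\end{proof}

\appendix
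\section{Closed Components}

The proof of Lemma~\ref{lem:top} applied (P2) to arbitrary spheres and tori. In the embedded category, one might impose these relations only for unknotted components with nothing inside. We show that the lemma survives this reading for $k\geq1$. This is enough, since $k=0$ occurs in Theorem~\ref{thm:simple} only for the empty movie, and the sphere in Lemma~\ref{lem:RII} has nothing inside. By symmetry, we consider cobordisms out of $\emptyset$.

For a closed $1$-manifold $Y\subset\RR^2$, let $\Delta_Y\colon\emptyset\to Y$ be the union of disjoint disks bounded by $Y$. For a planar arc $\gamma$ meeting $Y$ exactly in its endpoints, let $\tau_\gamma$ be $Y\times I$ with a thin tube attached along $\gamma$. Let $V(Y)$ be the span of all products $\tau_{\gamma_m}\cdots\tau_{\gamma_1}\Delta_Y$ with $m\geq0$. Each tube lowers $\chi$ by $2$, so it suffices to show that every cobordism $\emptyset\to Y\neq\emptyset$ lies in $V(Y)$.

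After sliding closed pieces sideways and upward, we may assume that no level above the first birth is empty. It then suffices to show that every elementary cobordism $Y\to Y'$ with $Y'\neq\emptyset$ carries $V(Y)$ into $V(Y')$. This is clear for isotopies and births. For the other cases we use the four tube relation, with two of its sites next to each other, in the following form.
\begin{itemize}
\item[$(*)$] Join an interior point of $\gamma$ to a point $y\in Y$ by an arc that otherwise misses $\gamma\cup Y$. Then $\tau_\gamma$ is a linear combination of three tubes: one from each end of $\gamma$ to $y$, and one along a small arc at $y$.
\end{itemize}

Consider a saddle along an arc $\delta$. If $\gamma$ crosses $\delta$, apply $(*)$ at the crossing nearest to an end $y$ of $\delta$. This reduces the number of crossings. So every tube is a combination of tubes that miss $\delta$, and these commute with the saddle up to a unit. It remains to apply the saddle to $\Delta_Y$. A merge takes $\Delta_Y$ to a unit multiple of $\Delta_{Y'}$. Consequently, a split takes $\Delta_Y$ to a unit multiple of $\tau_{\delta'}\Delta_{Y'}$, where $\delta'$ is the dual arc.

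Consider the death of a circle $O$. It kills $\Delta_Y$, by creating an empty sphere. For $\tau_\gamma v$ with $v\in V(Y)$, we induct on the number of tubes. If $\gamma$ has no end on $O$, the death commutes with $\tau_\gamma$ up to a unit. If $\gamma$ has one end on $O$, then $\tau_\gamma$ followed by the death is a merge, which was treated above. If both ends are on $O$, we may assume that $\gamma$ lies outside $O$, since a tube inside is a trivial handle. Then $(*)$, with $y\in Y\setminus O$, reduces this case to the previous two. \qed

\end{document}
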